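\documentclass{amsart}

\usepackage{amssymb, fullpage, enumerate, mathtools, mathpazo, hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{corollary}[theorem]{Corollary}
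\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Splitting the plectic Hodge filtration by a cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 For a Hilbert newform and a totally split prime $p$, Loeffler and Zerbes proved that the partial Frobenius eigenspaces of strictly small slope split the plectic Hodge filtration. Their argument uses the geometric Jacquet--Langlands correspondence and a variant of higher Coleman theory. We prove the full theorem without either. The proof combines a norm estimate on the canonical locus with Poincar\'e duality, and with the fact that two cohomology classes have zero product if they vanish on two open sets covering the space.
\end{abstract}

\maketitle

\section{Setup}

 Let $f$ be a cuspidal Hilbert newform of level $\mathfrak{N}$ over a totally real field $F$, and put $d = [F:\QQ]$. Our conventions are those of Loeffler and Zerbes \cite{LZ}. Thus $f$ has weight $(\underline{k}+2, \underline{t})$, with $k_i \ge 0$ and $k_i + 2t_i$ constant. The prime $p$ is coprime to $\mathfrak{N}$ and totally split in $F$, and an isomorphism $\overline{\QQ}_p \cong \CC$ matches its factors $\pp_1, \dots, \pp_d$ with the real places. We work over a sufficiently large finite extension $L$ of $\QQ_p$, with $v_p(p) = 1$. The letters $J, R, S, T$ stand for subsets of $\{1, \dots, d\}$.

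 \subsection{The space \texorpdfstring{$D_p(f)$}{Dp(f)}}

  Write $Y/\cO_L$ for the Hilbert modular variety of level $U_1(\mathfrak{N})$, $M$ for its minimal compactification, and $\rho: X \to M$ for a smooth projective toroidal compactification, with boundary $\partial$. A subscript $0$ denotes the special fibre. As usual, we tacitly shrink the level away from $p$ and take invariants under a finite group. We may then treat points of $Y$ as Hilbert--Blumenthal abelian varieties $A$; see \cite[\S 2]{TX}, where the descent of the bundles $\cL$ and $\omega_J$ below from the moduli space to $Y$ is also explained.

  The bundle $H^1_{\dR}(A)$ is a sum of rank two bundles $\cH_i$. Let $\ell_i \subset \cH_i$ be the Hodge line, put $\delta_i = \bigwedge^2 \cH_i$, and set
  \[ \cL = \bigotimes_i \left(\Sym^{k_i} \cH_i \otimes \delta_i^{t_i}\right), \qquad D = D_p(f) = H^d_{\dR}(Y_L, \cL)\{f\}. \]
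  Here $\{f\}$ is the generalised eigenspace of $f$ for the Hecke operators away from $p\mathfrak{N}$. Since $f$ is cuspidal, $D$ is also the $f$-part of $H^d_{\dR, c}(Y_L, \cL) \cong H^d_{\rig, c}(Y_0, \cL)$.

 \subsection{Operators at \texorpdfstring{$p$}{p}}

  All our operators act on coefficients by pullback along isogenies, with no further normalising factor. The operator $T(\pp_i)$ sums over the quotients of $A$ by the $p+1$ subgroups of order $p$ in $A[\pp_i]$, and $Z(\pp_i)$ comes from the automorphism $A \mapsto A/A[\pp_i]$. They act on $D$ as scalars
  \[ T(\pp_i) = \alpha_i + \beta_i, \qquad pZ(\pp_i) = \alpha_i\beta_i, \]
  where $\alpha_i, \beta_i$ are the roots of the Hecke polynomial. We have $v_p(\alpha_i\beta_i) = k_i + 2t_i + 1$. Also $\beta_i \ne p\alpha_i$, because the local components of a cuspidal representation are generic.

  The \emph{partial Frobenius} $\varphi_i: Y_0 \to Y_0$ divides $A$ by the kernel of Frobenius on $A[\pp_i]$. It is finite flat of degree $p$, and acts on $D$ through rigid cohomology \cite[\S 4.6]{TX}. It extends to $M_0$ (see \cite{Wu}). The extensions commute and their product is the Frobenius, so each is a finite homeomorphism.

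\section{The splitting theorem: statements}

 We recall in \S\ref{sect:fil} the subspaces $\Fil_i^+ D$ which make up the plectic Hodge filtration. Put
 \[ \Fil^T D = \bigcap_{i \in T} \Fil_i^+ D, \qquad N_T D = \sum_{i \in T} \Fil_i^+ D, \qquad D^S = \bigcap_{i \in S} D^{\varphi_i = \alpha_i}. \]

 \begin{theorem}[Loeffler--Zerbes]\label{thm:main}
  Suppose that $\alpha_i \ne \beta_i$ and $v_p(\alpha_i) < k_i + t_i$ for all $i \in S$. Then $\dim D^S = 2^{d-|S|}$ and $D = D^S \oplus N_S D$. For every $T$, the projection
  \[ D^S \cap \Fil^T D \longrightarrow \frac{\Fil^T D}{\Fil^T D \cap N_S D} \]
  is bijective, and its source and target are zero if $T$ meets $S$.
 \end{theorem}

 This is the main theorem of \cite{LZ}, where the inequality is called \emph{strictly small slope}. We assume its hypotheses from now on. It will follow by linear algebra from the next statement, applied to $f$ and to its contragredient.

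 \begin{proposition}\label{prop:key}
  If $S \cap T = \varnothing$, then
  \[ \Fil^S D \cap \Big( N_T D + \sum_{i \in S} (\varphi_i - \beta_i) D \Big) \subseteq N_T D. \]
 \end{proposition}

 We have to show that a class $x$ on the left pairs to zero with each class $y$ annihilating $N_T D$. Up to a non-zero constant, this pairing is a cup product of $p$-stabilisations of $x$ and $y$ at Iwahori level. We show that the first factor vanishes where all the level subgroups have degree $\ge 1/2$, and that the second vanishes where some level subgroup has degree $\le 1/2$. The only $p$-adic estimate needed for these two statements is Lemma~\ref{lem:invert}.

 \subsection*{Relation to earlier work}

  Theorem~\ref{thm:main} is evidence for the plectic conjectures of Nekov\'a\v{r} and Scholl \cite{NS}. The only earlier proof we know is that of \cite{LZ}. It first identifies $D$ with a compactly supported cohomology group of the $S$-ordinary locus, using the Jacquet--Langlands correspondence and the description of the Goren--Oort strata in \cite{TX-GO}. It then computes the small-slope part of that group by adapting the higher Coleman theory of Boxer and Pilloni \cite{BP} to a partial Hodge--Tate period map. The recent papers \cite{JP, Jiang} construct plectic structures in the setting of completed cohomology, at infinite level.

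  The argument below omits both steps of \cite{LZ}. It needs no classicality theorem, compact operators or perfectoid spaces. Its inputs are the standard facts about cohomology recalled in \S 1 and \S\ref{sect:fil}, and the Katz--Lubin theory of the canonical subgroup. From \cite{LZ} we keep the exactness argument of Lemma~\ref{lem:fil}, and the idea of realising $\varphi_i$ by an operator at Iwahori level.

\section{The plectic filtration and duality}\label{sect:fil}

 \subsection{The cuspidal BGG complex}

  Define line bundles on $X$, and sheaves of cusp forms on $M_L$, by
  \begin{equation}\label{eq:omega}
   \omega_J = \bigotimes_{i \in J} \left(\ell_i^{k_i+2} \otimes \delta_i^{t_i-1}\right) \otimes \bigotimes_{i \notin J} \left(\ell_i^{-k_i} \otimes \delta_i^{k_i+t_i}\right), \qquad \cC_J = \rho_* \omega_J(-\partial).
  \end{equation}
  Let $\Omega^1_X(\log \partial) = \bigoplus_i \Omega_i$ be the Kodaira--Spencer decomposition. We use three known results over $L$. The first two hold at any level, and remain true after analytification.
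  \begin{enumerate}[(a)]
   \item (Faltings; see \cite[\S 2.15 and Theorem 2.16]{TX}.) The complex $\cL \otimes \Omega_X^\bullet(\log \partial)(-\partial)$ has a quasi-isomorphic subcomplex whose term of degree $n$ is $\bigoplus_{|J| = n} \omega_J(-\partial)$. The summand indexed by $J$ lies in $\cL \otimes \bigwedge_{i \in J} \Omega_i$, and the differential sends it into the summands indexed by supersets of $J$. All the maps are differential operators compatible with isogenies.
   \item (\cite[Theorem 1.1]{LS}.) We have $R^n\rho_* \omega_J(-\partial) = 0$ for $n > 0$.
   \item (See \cite{Harris}.) The $f$-parts of $H^n(X_L, \omega_J(-\partial))$ and $H^n(X_L, \omega_J)$ agree. They have dimension one if $n = d - |J|$, and are zero otherwise.
  \end{enumerate}

  Let $\cB$ be the direct image on $M_L$ of the subcomplex in (a). Its summands are the $\cC_J$, and $D = \HH^d(M_L, \cB)\{f\}$ by (a) and (b). We use $M$ because Hecke correspondences extend to it as finite correspondences, and pullback and trace along them preserve cusp forms.

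  \begin{definition}
   Let $\Fil_i^+ \cB$ be the subcomplex formed by the $\cC_J$ with $i \in J$, and let $\Fil_i^+ D$ be the image of $\HH^d(M_L, \Fil_i^+ \cB)\{f\}$ in $D$. Define $\Fil^T \cB$ and $N_T \cB$ by intersection and sum, as for $D$.
  \end{definition}

  By (c), this is the filtration of \cite{LZ}, which is defined there without the twist by $-\partial$.

  \begin{lemma}\label{lem:fil}
   We have $\Fil^T D = \HH^d(M_L, \Fil^T \cB)\{f\}$ and $N_T D = \HH^d(M_L, N_T \cB)\{f\}$. For disjoint $R$ and $T$, the image of $\Fil^T D$ in $D/N_R D$ has dimension $2^{d - |R| - |T|}$.
  \end{lemma}

  \begin{proof}
   Consider the subquotient complexes of $\cB$ obtained by retaining some of its summands. By (c), the $f$-part of the hypercohomology of such a complex lies in degree $d$, and its dimension is the number of summands retained. So $\HH^d(M_L, -)\{f\}$ is exact on these complexes. It therefore takes subcomplexes to subspaces, and the sequence $0 \to K \cap K' \to K \oplus K' \to K + K' \to 0$ shows that it respects sums and intersections. The last assertion counts the $J$ which contain $T$ and avoid $R$.
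  \end{proof}

 \subsection{Duality}

  The contragredient newform $f^\vee$ has weight $(\underline{k}+2, -\underline{k}-\underline{t})$ and coefficient sheaf $\cL^\vee$. We mark the objects attached to it by $\vee$, and order its Hecke roots as
  \[ \alpha_i^\vee = p/\beta_i, \qquad \beta_i^\vee = p/\alpha_i. \]
  For $i \in S$ we have $v_p(\alpha_i^\vee) = v_p(\alpha_i) - k_i - 2t_i < -t_i$. Hence $f^\vee$ also satisfies the hypotheses of Theorem~\ref{thm:main}.

  The wedge product gives a map of complexes
  \begin{equation}\label{eq:wedge}
   \cB \otimes_L \cB^\vee \longrightarrow \rho_* \Omega_X^\bullet(\log \partial)(-\partial),
  \end{equation}
  which induces the perfect Poincar\'e pairing $\langle\,,\rangle: D \times D^\vee \to L$. This map kills $\Fil_i^+ \cB \otimes \Fil_i^+ \cB^\vee$, since $\Omega_i \wedge \Omega_i = 0$. So $\Fil_i^+ D$ and $\Fil_i^+ D^\vee$ are orthogonal. Each has dimension $2^{d-1}$, so each is the annihilator of the other. Thus
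  \begin{equation}\label{eq:perp}
   (\Fil^T D^\vee)^\perp = N_T D, \qquad (N_T D^\vee)^\perp = \Fil^T D.
  \end{equation}
  Since $\varphi_i$ has degree $p$, we also have $\langle \varphi_i x, \varphi_i y \rangle = p \langle x, y \rangle$, whence
  \begin{equation}\label{eq:perpphi}
   \big( (\varphi_i - \beta_i^\vee) D^\vee \big)^\perp = D^{\varphi_i = \alpha_i}.
  \end{equation}

\section{Proof of Theorem \ref{thm:main}, I: Iwahori level}

 Let $Y_S \to Y_L$ be the finite \'etale cover classifying subgroups $H_i \subset A[\pp_i]$ of order $p$ for $i \in S$. Let $\cM_S$ be the rigid analytification of its minimal compactification. We keep the names $\cC_J$ and $\cB$ at this level, identify algebraic and analytic cohomology by GAGA, and omit pullback to $\cM_S$ from the notation.

 \subsection{Stabilisation}

  For $i \in S$, consider the automorphism and the correspondence
  \[ W_i: (A, H_i) \mapsto (A/H_i,\, A[\pp_i]/H_i), \qquad U_i: (A, H_i) \mapsto \sum_{H' \ne H_i} (A/H',\, A[\pp_i]/H'), \]
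  in which each $H_j$ with $j \ne i$ is replaced by its image. Operators with different indices commute. For $z \in \Fil^T D$, the definitions give the following identities in $\HH^d(\cM_S, \Fil^T \cB)$:
  \begin{equation}\label{eq:hecke}
   U_i z = (\alpha_i + \beta_i) z - W_i z, \qquad U_i W_i z = \alpha_i\beta_i z, \qquad W_i^2 z = p^{-1}\alpha_i\beta_i z.
  \end{equation}
  Put
  \[ r = \prod_{i \in S} (W_i - \alpha_i), \qquad r^\vee = \prod_{i \in S} (W_i - \alpha_i^\vee), \qquad W = \prod_{i \in S} W_i. \]
  Let $\mm$ and $\mm^\vee$ be the maximal ideals of the polynomial ring $L[U_i : i \in S]$ generated by the $U_i - \alpha_i$ and by the $U_i - \alpha_i^\vee$ respectively. The first two identities show that $\mm$ kills $rz$. Likewise $\mm^\vee$ kills $r^\vee y$ for $y \in \Fil^T D^\vee$.

  \begin{lemma}\label{lem:pair}
   There is a constant $c \ne 0$ such that $\langle rx, W r^\vee y \rangle_S = c \langle x, y \rangle$ for all $x \in D$ and $y \in D^\vee$, where $\langle\,,\rangle_S$ is the Poincar\'e pairing on $Y_S$.
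  \end{lemma}

  \begin{proof}
   The adjoint of $W_i$ is $W_i^{-1}$. Moving all the operators onto $x$ and using the last identity of \eqref{eq:hecke}, we obtain for each $i$ the factor
   \[ \Big(W_i^{-1} - \frac{p}{\beta_i}\Big)\big(1 - \alpha_i W_i^{-1}\big) = \frac{p}{\beta_i}\left[\Big(\frac{1}{\alpha_i} + \frac{p}{\beta_i}\Big) W_i - 2\right]. \]
   Taking the trace to $Y_L$ replaces, in each factor, $W_i$ by $\alpha_i + \beta_i$ and the identity by $p+1$. Hence
   \[ c = \prod_{i \in S} \frac{p\,(\beta_i - \alpha_i)(\beta_i - p\alpha_i)}{\alpha_i \beta_i^2} \ne 0. \qedhere \]
  \end{proof}

  Up to normalisation, $c$ is the Euler factor familiar from Hida's work on Petersson products of $p$-stabilised forms.

 \subsection{The canonical locus}\label{sect:can}

  Suppose that $A$ has good reduction and $H \subset A[\pp_i]$ has order $p$. In integral bases, pullback along $A \to A/H$ has valuation $1$ on $\delta_i$, and valuation $0$ on $\ell_j$ and $\delta_j$ for $j \ne i$. Its valuation on $\ell_i$ is the \emph{degree} of $H$. In the tubes of the cusps, we put $\deg H = 1$ if $H$ is multiplicative, and $\deg H = 0$ otherwise. In all cases
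  \begin{equation}\label{eq:deg}
   \deg H + \deg (A[\pp_i]/H) = 1.
  \end{equation}

  Let $h_i$ be the truncated valuation of the partial Hasse invariant at $\pp_i$; it is zero in the tubes of the cusps. Since $p$ splits, $A[\pp_i^\infty]$ has dimension one and height two, and the Katz--Lubin theory applies to it (\cite[Chapter 3]{Katz}; see \cite{GK} for Hilbert modular varieties). We need the following facts from it.
  \begin{itemize}
   \item Over the region $h_i \le 1/2$, the canonical subgroup gives a section of $\cM_{\{i\}} \to M_L^{\mathrm{an}}$. The image is open and closed in the preimage of this region, and is exactly the locus $\deg H \ge 1/2$.
   \item If $\deg H \ge 1/2$, then $A \to A/H$ reduces to the partial Frobenius isogeny, and each of the other $p$ subgroups of order $p$ in $A[\pp_i]$ has degree $(1 - \deg H)/p$.
  \end{itemize}

  \begin{definition}
   For $i \in S$, let $\cV_i \subseteq \cM_S$ be the quasi-compact open set where $\deg H_i \ge 1/2$. Put $\cV_R = \bigcap_{i \in R} \cV_i$ for $R \subseteq S$, and $\cV' = \bigcup_{i \in S} \cV_i$.
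  \end{definition}

  On $\cV_i$, the correspondence $U_i$ divides $1 - \deg H_i$ by $p$. For $j \ne i$, neither $U_j$ nor $W_j$ changes $\deg H_i$. So all the $U_j$ act on the cohomology of each $\cV_R$ and of $\cV'$, and $W_j$ acts on that of $\cV_i$ for $j \ne i$. These actions commute with restriction. By \eqref{eq:deg}, we have an admissible covering
  \begin{equation}\label{eq:cover}
   \cM_S = \cV_S \cup W^{-1}(\cV').
  \end{equation}

  \begin{lemma}\label{lem:frob}
   For $z \in D$ and $i \in S$, the classes $W_i z - \varphi_i z$ and $r(\varphi_i - \beta_i) z$ restrict to zero in $\HH^d(\cV_i, \cB)$.
  \end{lemma}

  \begin{proof}
   The first assertion is the usual fact that a lift of a morphism computes its action on rigid cohomology \cite{LeStum}. In detail, let $\Gamma \subset X_0 \times X_0$ be the closure of the graph of $\varphi_i$, and regard $z$ as a class in $H^d_{\rig, c}(Y_0, \cL)$. By definition, $\varphi_i z$ satisfies
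   \[ \pr_1^*(\varphi_i z) = \epsilon(\pr_2^* z) \]
   in the cohomology of $]\Gamma[$ with supports in the tube of the graph. Here $\epsilon: \pr_2^* \cL \to \pr_1^* \cL$ is induced by the partial Frobenius isogeny, on a strict neighbourhood of that tube.

   Choose a smooth toroidal compactification of $Y_S$ on which $g = (A, A/H_i)$ extends to a map to $X_L \times X_L$. Over $\cV_i$ the isogeny $A \to A/H_i$ lifts the partial Frobenius isogeny, also for the Tate objects at the boundary. So $g$ maps the preimage of $\cV_i$ into $]\Gamma[$. By functoriality of the crystalline--de Rham comparison \cite{BO}, $g^*\epsilon$ is pullback along $A \to A/H_i$. Applying $g^*$ and forgetting supports gives $\varphi_i z = W_i z$ in the cohomology of the cuspidal de Rham complex over $\cV_i$. By (a) and (b), this is $\HH^d(\cV_i, \cB)$.

   For the second assertion, apply \eqref{eq:hecke} to $z$ and $\varphi_i z$ to get
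   \[ (W_i - \alpha_i)(\varphi_i - \beta_i) z = (U_i - \beta_i)(W_i z - \varphi_i z). \]
   The right side vanishes on $\cV_i$, and the remaining factors of $r$ preserve this property.
  \end{proof}

\section{Proof of Theorem \ref{thm:main}, II: the slope estimate}

 \begin{lemma}\label{lem:invert}
  If $i \in R \subseteq S$ and $i \notin J$, then $U_i - \alpha_i$ is bijective on $H^*(\cV_R, \cC_J)$.
 \end{lemma}

 \begin{proof}
  We construct a lattice on which a power of $U_i/\alpha_i$ is divisible by $p$.

  \emph{The lattice.} The space $\cV_R$ is open and closed in a finite cover of the region where $h_j \le 1/2$ for all $j \in R$. So its part above a small affine open of $M_0$ is affinoid. The rings of power-bounded functions on these affinoids glue to a normal formal model $\mathfrak{V}$ of $\cV_R$, affine over the $p$-adic completion of $M$. Let $\cE$ be the sheaf on $\mathfrak{V}$ of those sections of $\cC_J$ whose value at each point of good reduction is integral.

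  This is a coherent model of $\cC_J$. Indeed, on a normal formal scheme, integrality of a section of a line bundle can be tested at the points specialising into a dense open set. So over $Y_0$, the sheaf $\cE$ is the pullback of $\omega_J$. Over the ordinary locus, which contains the cusps, it is the direct image of a coherent sheaf under a proper map: namely, of the sections of $\omega_J$ vanishing along the boundary, on the completed normalisation of $X$ in $Y_S$.

  For a finite affine open cover $\fU$ of $M_0$, let $C(\fU)$ be the alternating \v{C}ech complex of $\cE$ for the induced affine cover of $\mathfrak{V}$. It is a bounded complex of flat, $p$-adically complete $\cO_L$-modules. By coherence, passing to a subcover is a quasi-isomorphism, and $C(\fU)[1/p]$ computes $H^*(\cV_R, \cC_J)$.

  \emph{The estimate.} At a point of $\cV_R$ of good reduction, $U_i^n$ is a sum of pullbacks along chains $A \to A_1 \to \dots \to A_n$ of isogenies of degree $p$. By \S\ref{sect:can}, the kernel of the $m$-th isogeny has degree at most $1/(2p^m)$, and these bounds sum to at most $1/2$. As $i \notin J$, formula \eqref{eq:omega} shows that each pullback has valuation at least $n(k_i + t_i) - k_i/2$ on $\omega_J$. Since $v_p(\alpha_i) < k_i + t_i$, we can fix $n$ for which this is at least $n v_p(\alpha_i) + 1$.

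  Moreover, on $\cV_R$ the correspondence $U_i$ lies over the homeomorphism $\tau = \varphi_i^{-1} \circ Z(\pp_i)$ of $M_0$, because the quotient of $A/H'$ by its canonical subgroup is $A/A[\pp_i]$. As $\varphi_i$ is finite, $\tau$ takes affine opens to affine opens. Thus $(U_i/\alpha_i)^n$ is induced by $pu$, for a map of complexes $u: C(\tau^n \fU) \to C(\fU)$.

  \emph{Inversion.} Let $a$ and $b$ be the projections from $C(\fU \sqcup \tau^n \fU)$ to $C(\fU)$ and $C(\tau^n \fU)$. The map $a - pub$ is congruent modulo $p$ to the quasi-isomorphism $a$. Its cone is therefore a complex of flat, complete modules which is acyclic modulo $p$, and so is acyclic by successive approximation. Inverting $p$, we find that $1 - (U_i/\alpha_i)^n$ is bijective on $H^*(\cV_R, \cC_J)$. Hence so is its factor $1 - U_i/\alpha_i$.
 \end{proof}

 \begin{corollary}\label{cor:vanish}
  Let $K$ be a subquotient complex of $\cB$ obtained by retaining some of the summands $\cC_J$.
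  \begin{enumerate}[(i)]
   \item If none of these $J$ contains $S$, then the localisation $\HH^*(\cV_S, K)_{\mm}$ is zero.
   \item If none of these $J$ meets $S$, then $\HH^*(\cV', K)_{\mm} = 0$.
  \end{enumerate}
 \end{corollary}

 \begin{proof}
  Localisation is exact, so we may assume that $K$ has a single summand $\cC_J$. The lemma gives $H^*(\cV_R, \cC_J)_{\mm} = 0$ whenever $R \not\subseteq J$. For (i), take $R = S$. In case (ii) this vanishing holds for every non-empty $R \subseteq S$, and we apply the Mayer--Vietoris spectral sequence for the cover of $\cV'$ by the $\cV_i$.
 \end{proof}

 \begin{remark}
  That small slopes do not occur in the lower terms of the BGG complex is an idea of Coleman \cite{Coleman}. It appears for Hilbert modular forms in \cite[Corollary 3.24]{TX}, and for higher cohomology in \cite{BP}. Lemma~\ref{lem:invert} is a version of it, and the estimate along chains of isogenies is modelled on Kassaei's \cite{Kassaei}.
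 \end{remark}

\section{Proof of Theorem \ref{thm:main}, III: the cup product}

 \subsection{Proof of Proposition \ref{prop:key}}

  Let $x$ lie in the left-hand side, and let $y \in \Fil^T D^\vee$. By \eqref{eq:perp} and Lemma~\ref{lem:pair}, it is enough to prove that $rx \cup W r^\vee y = 0$. Put
  \[ P = \operatorname{image}\big(\Fil^S \cB \to \cB/N_T\cB\big), \qquad Q = \operatorname{image}\big(\Fil^T \cB^\vee \to \cB^\vee/N_S\cB^\vee\big). \]
  The product \eqref{eq:wedge} kills both $\Fil^S \cB \otimes N_S \cB^\vee$ and $N_T \cB \otimes \Fil^T \cB^\vee$. So its restriction to $\Fil^S \cB \otimes \Fil^T \cB^\vee$ factors through $P \otimes Q$. By Lemma~\ref{lem:fil}, the classes $rx$ and $r^\vee y$ define classes
  \[ \xi \in \HH^d(\cM_S, P), \qquad \eta \in \HH^d(\cM_S, Q), \]
  killed by $\mm$ and $\mm^\vee$ respectively, and $rx \cup W r^\vee y = \xi \cup W\eta$. We shall use twice that an element killed by a maximal ideal is zero if it vanishes in the localisation at that ideal.

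  \emph{The class $\xi$ vanishes on $\cV_S$.} Write $x = x_0 + \sum_{i \in S} (\varphi_i - \beta_i) z_i$ with $x_0 \in N_T D$. Then $rx_0$ comes from $N_T \cB$, while each $r(\varphi_i - \beta_i) z_i$ vanishes on $\cV_S$ by Lemma~\ref{lem:frob}. So the restriction of $\xi$ lies in the kernel of
  \[ \HH^d(\cV_S, P) \longrightarrow \HH^d(\cV_S, \cB/N_T\cB). \]
  Corollary~\ref{cor:vanish}(i) applies to the quotient $(\cB/N_T\cB)/P$. Hence this map is an isomorphism after localising at $\mm$, and $\xi|_{\cV_S} = 0$.

  \emph{The class $W\eta$ vanishes on $W^{-1}(\cV')$.} Corollary~\ref{cor:vanish}(ii), for $f^\vee$, gives $\HH^d(\cV', Q)_{\mm^\vee} = 0$. So $\eta|_{\cV'} = 0$, and we pull back by $W$.

  Thus $\xi$ lifts to cohomology relative to $\cV_S$, and $W\eta$ lifts to cohomology relative to $W^{-1}(\cV')$. Their product lifts to cohomology relative to the union of these open sets. By \eqref{eq:cover} the union is $\cM_S$, so the product is zero. \qed

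 \subsection{Conclusion}

  Suppose $S \cap T = \varnothing$. Apply Proposition~\ref{prop:key} to $f^\vee$ and take annihilators, using \eqref{eq:perp} and \eqref{eq:perpphi}. The result is
  \[ \Fil^T D \subseteq N_S D + \big(D^S \cap \Fil^T D\big). \]
  So the projection in Theorem~\ref{thm:main} is surjective. If $T$ meets $S$, then $\Fil^T D \subseteq N_S D$ and the target of the projection is zero. All of this applies equally to each subset of $S$.

  We next show by induction that $\dim D^R \le 2^{d-|R|}$ for $R \subseteq S$, the case $R = \varnothing$ being clear. Let $i \in S - R$. Since $\alpha_i \ne \beta_i$, we have $D^{\varphi_i = \alpha_i} \subseteq (\varphi_i - \beta_i) D$. Proposition~\ref{prop:key} for the sets $\{i\}$ and $\varnothing$ therefore gives $D^{\varphi_i = \alpha_i} \cap \Fil_i^+ D = 0$. So the subspaces $D^{R \cup \{i\}}$ and $D^R \cap \Fil_i^+ D$ of $D^R$ meet trivially. The second has dimension at least $2^{d-|R|-1}$, by the surjectivity just proved and Lemma~\ref{lem:fil}. Hence the first has dimension at most $2^{d-|R|-1}$.

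  The surjection $D^S \to D/N_S D$ has a target of dimension $2^{d-|S|}$, so it is an isomorphism. Its restriction to each $D^S \cap \Fil^T D$ is then injective, and Theorem~\ref{thm:main} follows. \qed

 \begin{remark}
  It is stated without proof in \cite{LZ} that the roots need not be distinct. Two changes to our argument cover this case. First, if $\alpha_i = \beta_i$, omit the $i$-th factor from $r^\vee$. Then $\eta$ is killed by a power of $\mm^\vee$, which suffices, and the $i$-th factor of $c$ becomes $1 - p$. Second, the first assertion of Lemma~\ref{lem:frob} shows directly that $rz$ vanishes on $\cV_i$ when $\varphi_i z = \alpha_i z$. So Proposition~\ref{prop:key} holds with $(\varphi_i - \beta_i) D + D^{\varphi_i = \alpha_i}$ in place of $(\varphi_i - \beta_i) D$, which is what the induction needs.
 \end{remark}

\begin{thebibliography}{TX16b}

\bibitem[BO83]{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. \textbf{72} (1983), 159--199.

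\bibitem[BP21]{BP} G.~Boxer and V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[Col96]{Coleman} R.~Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. \textbf{124} (1996), 215--241.

\bibitem[GK12]{GK} E.~Goren and P.~Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. \textbf{670} (2012), 1--63.

\bibitem[Har90]{Harris} M.~Harris, \emph{Automorphic forms and the cohomology of vector bundles on Shimura varieties}, Automorphic forms, Shimura varieties, and $L$-functions, vol.~II, Academic Press, 1990, 41--91.

\bibitem[Jia26]{Jiang} Y.~Jiang, \emph{Fontaine operators and Vinberg semigroups}, arXiv:2611.35340.

\bibitem[JP26]{JP} Y.~Jiang and L.~Pan, \emph{Plectic Lie algebra action on Hilbert modular varieties}, arXiv:2609.34465.

\bibitem[Kas06]{Kassaei} P.~Kassaei, \emph{A gluing lemma and overconvergent modular forms}, Duke Math. J. \textbf{132} (2006), 509--529.

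\bibitem[Kat73]{Katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[LS14]{LS} K.-W.~Lan and B.~Stroh, \emph{Relative cohomology of cuspidal forms on PEL-type Shimura varieties}, Algebra Number Theory \textbf{8} (2014), 1787--1799.

\bibitem[LeS07]{LeStum} B.~Le Stum, \emph{Rigid cohomology}, Cambridge Tracts in Math. 172, Cambridge Univ. Press, 2007.

\bibitem[LZ22]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Plectic structures in $p$-adic de Rham cohomology}, arXiv:2211.12078.

\bibitem[NS16]{NS} J.~Nekov\'a\v{r} and A.~Scholl, \emph{Introduction to plectic cohomology}, Contemp. Math. \textbf{664} (2016), 321--337.

\bibitem[TX16a]{TX} Y.~Tian and L.~Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque \textbf{382} (2016), 73--162.

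\bibitem[TX16b]{TX-GO} Y.~Tian and L.~Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. \textbf{152} (2016), 2134--2220.

\bibitem[Wu19]{Wu} Z.~Wu, \emph{The plectic weight filtration on cohomology of Shimura varieties and partial Frobenius}, arXiv:1911.02096.

\end{thebibliography}

\end{document}
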